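# Dimension-free extension of almost isometries, with sharp bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Damelin and Fefferman proved that a $(1+\delta)$-bi-Lipschitz map on at most $D$ points of $\mathbb R^D$ extends to a $(1+\varepsilon)$-bi-Lipschitz diffeomorphism if $\delta\le\delta(\varepsilon,D)$. They later allowed $D+1$ points and $\delta=\exp(-C_D/\varepsilon)$. We prove the theorem with $\delta=\exp(-C/\varepsilon)$, where $C$ is an absolute constant, for up to $\max\{2D,\exp(\delta D)\}$ points. The rate and the threshold $2D$ are optimal. If extra dimensions are allowed, the set may be arbitrary. In particular, every $(1+\delta)$-bi-Lipschitz map from a subset of $\mathbb R^n$ to $\mathbb R^m$ extends to a map $\mathbb R^n\to\mathbb R^{m+n}$ of distortion $1+O(1/\log^2(1/\delta))$. This solves a problem of Mahabadi, Makarychev, Makarychev and Razenshteyn.

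## 1. Introduction

Call a map $f$ between subsets of Euclidean spaces a *$\delta$-near-isometry* if
$$(1+\delta)^{-1}|x-y|\le |f(x)-f(y)|\le(1+\delta)|x-y|\quad\text{for all }x,y.$$
Throughout, $C$ and $c$ are positive **absolute** constants, which may change from line to line. We assume $0<\delta\le\delta_0$ for a small absolute constant $\delta_0$, and write
$$\Lambda=\log(1/\delta).$$

### Previous results

Fix $D\ge2$. The main theorem of Damelin and Fefferman [1] says that a $\delta$-near-isometry from a set of at most $D$ points of $\mathbb R^D$ into $\mathbb R^D$ extends to an $\varepsilon$-near-isometric diffeomorphism, if $\delta$ is small in terms of $\varepsilon$ and $D$. They give a counterexample with $2D+1$ points.

The best later result known to me that needs no geometric hypothesis is in [2] (see also [3]). It allows $D+1$ points and $\delta=\exp(-C_D/\varepsilon)$, with $C_D$ depending on $D$. The results of [2] for larger sets need an orientation hypothesis. Linear bounds are known under thickness assumptions on the set [4].

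Theorem 2 of [1] states a power-law relation between $\delta$ and $\varepsilon$. Proposition 3(a) below shows that for $D\ge3$ this cannot hold without a further assumption, such as separation of the points.

For an arbitrary set $E\subset\mathbb R^n$ one must enlarge the target space. Alestalo and Väisälä [5] constructed such *outer extensions* with bounded distortion. Mahabadi, K. Makarychev, Y. Makarychev and Razenshteyn [6] obtained outer extensions that multiply the distortion by at most $3$. They defined $\varphi(\delta)$ as the least number such that every map of distortion at most $1+\delta$, in any dimensions, has an outer extension of distortion at most $1+\varphi(\delta)$. Their Open Problem 1 asks for the asymptotics of $\varphi$, and whether $\varphi(\delta)\to0$ at all. They proved $\varphi(\delta)\ge c/\Lambda^2$, and a matching upper bound for maps from subsets of $\mathbb R$ to $\mathbb R$.

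### New results

**Theorem 1.** *Let $D\ge2$, and let $E\subset\mathbb R^D$ satisfy*
$$\#E\le\max\{2D,\ \exp(\delta D)\}.$$
*Every $\delta$-near-isometry $f:E\to\mathbb R^D$ extends to a $C^\infty$ diffeomorphism of $\mathbb R^D$ that is a $(C/\Lambda)$-near-isometry.*

**Theorem 2.** *Let $E\subset\mathbb R^n$ be any nonempty set, and let $f:E\to\mathbb R^m$ be a $\delta$-near-isometry.*

*(a) There is a bijective $(C/\Lambda)$-near-isometry $\Phi$ of $\mathbb R^n\times\mathbb R^m$ with $\Phi(x,0)=(0,f(x))$ for $x\in E$. If $E$ is finite, $\Phi$ can be taken to be a $C^\infty$ diffeomorphism.*

*(b) There is a $(C/\Lambda^2)$-near-isometry $F:\mathbb R^n\to\mathbb R^m\times\mathbb R^n$ with $F(x)=(f(x),0)$ for $x\in E$.*

A map of distortion $1+\delta$ in the sense of [6] is a $\delta$-near-isometry after rescaling. So Theorem 2(b) and the lower bound of [6] solve their problem:
$$\varphi(\delta)\asymp \frac1{\log^2(1/\delta)}.$$

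The next proposition gives the senses in which Theorem 1 is optimal. Its examples are variants of those in [1, 6].

**Proposition 3.** *For every $D\ge2$ and $\delta\le\delta_0$, and in each of the following cases, there are a set $E\subset\mathbb R^D$ and a $\delta$-near-isometry $E\to\mathbb R^D$ whose $\varepsilon$-near-isometric extensions $\mathbb R^D\to\mathbb R^D$ all obey the stated bound:*

*(a) $\#E=3$ and $\varepsilon\ge c/\Lambda$;*

*(b) $\#E=2D+1$ and $\varepsilon\ge c/\sqrt D$;*

*(c) $\#E\le 2\cdot3^D+1$ and $\varepsilon\ge c$.*

Thus the rate $1/\Lambda$ in Theorems 1 and 2(a) is optimal in every dimension. For fixed $D$, the largest number of points for which the theorem of [1] holds for all $\varepsilon$ is exactly $2D$. For fixed small $\varepsilon$, the admissible number of points is $\exp(\Theta_\varepsilon(D))$. We do not determine how the constant in this exponent depends on $\varepsilon$.

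### Method

The dual of a Lipschitz extension problem concerns networks with positive conductances; see [7, 8, 9] for this point of view. Two-sided bounds lead to conductances of both signs. The main new step, Lemma 4, passes from positive to signed conductances by analytic continuation. It controls polynomials of degree up to $c\Lambda$ in a certain self-adjoint operator. Chebyshev polynomials, used as in the acceleration of iterative methods, then give the rates $1/\Lambda$ and $1/\Lambda^2$.

## 2. A comparison lemma for signed networks

Let $V$ be a finite set and $\emptyset\ne E\subset V$. For each pair $e=\{x,y\}$ of distinct points of $V$, fix an order and write $\Delta_eu=u(x)-u(y)$. Suppose that every pair carries weights
$$\mu_e>0,\qquad |\omega_e|\le\mu_e.$$
For $u,w:V\to\mathbb R^d$, with any $d$, put
$$M(u,w)=\sum_e\mu_e\,\Delta_eu\cdot\Delta_ew,\qquad L(u,w)=\sum_e\omega_e\,\Delta_eu\cdot\Delta_ew.$$
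Write $M[u]=M(u,u)$ and $L[u]=L(u,u)$. By Cauchy–Schwarz, $|L(u,w)|^2\le M[u]M[w]$.

Let $H$ be the space of maps $V\to\mathbb R^d$ that vanish on $E$. On $H$ the form $M$ is an inner product, which we write as $\langle\cdot,\cdot\rangle$, with norm $\|\cdot\|$. Each $u:E\to\mathbb R^d$ has a unique extension $\tilde u$ to $V$ that is $M$-orthogonal to $H$. Define $T:H\to H$ and $b_u\in H$ by
$$\langle Th,h'\rangle=L(h,h'),\qquad \langle b_u,h'\rangle=L(\tilde u,h')\qquad(h,h'\in H).$$
Then $T$ is self-adjoint, $\|T\|\le1$, and $\|b_u\|^2\le M[\tilde u]$. Both $\tilde u$ and $b_u$ are linear in $u$. For $h\in H$,
$$M[\tilde u+h]=M[\tilde u]+\|h\|^2,\qquad L[\tilde u+h]=L[\tilde u]+2\langle b_u,h\rangle+\langle Th,h\rangle.\tag{1}$$
We use the same notation for all $d$. If $u$ is given on all of $V$, then $\tilde u$ and $b_u$ refer to $u|_E$.

Say that $u:E\to\mathbb R^d$ is *$\gamma$-close* to $w:E\to\mathbb R^{d'}$ if
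$$\big||\Delta_eu|^2-|\Delta_ew|^2\big|\le\gamma|\Delta_ew|^2\quad\text{for all pairs }e\subset E.$$
For a real polynomial $P(t)=\sum c_jt^j$, put $\|P\|_*=\sum|c_j|5^j$. This norm is submultiplicative.

**Lemma 4.** *If $u$ is $\gamma$-close to $w$ and $0<\gamma\le1$, then*
$$|L[\tilde u]-L[\tilde w]|\le20\sqrt\gamma\,M[\tilde w],$$
*and for every real polynomial $P$,*
$$|\langle P(T)b_u,b_u\rangle-\langle P(T)b_w,b_w\rangle|\le100\,\|P\|_*\sqrt\gamma\,M[\tilde w].$$

*Proof.* For real $s\in(-1,1)$, let
$$\mathcal E_s[u]=\min_{h\in H}\,(M-sL)[\tilde u+h].$$
The weights $\mu_e-s\omega_e$ are positive. For positive numbers $\kappa_i$ and vectors $z_i$ we have the star–mesh identity
$$\min_z\sum_i\kappa_i|z_i-z|^2=\sum_{i<j}\frac{\kappa_i\kappa_j}{\sum_l\kappa_l}\,|z_i-z_j|^2.$$
Use it to eliminate the points of $V\setminus E$ one at a time. This gives
$$\mathcal E_s[u]=\sum_{e\subset E}\kappa_e(s)|\Delta_eu|^2,$$
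with coefficients $\kappa_e(s)\ge0$ that do not depend on $u$ or $d$. Put $W=M[\tilde w]$ and $G(s)=\mathcal E_s[u]-\mathcal E_s[w]$. It follows that
$$|G(s)|\le\gamma\,\mathcal E_s[w]\le2\gamma W\qquad(-1<s<1).\tag{2}$$
The first inequality at $s=0$ also gives $M[\tilde u]\le2W$.

On the other hand, completing the square in (1) gives
$$\mathcal E_s[u]=M[\tilde u]-sL[\tilde u]-s^2\langle(I-sT)^{-1}b_u,b_u\rangle
=M[\tilde u]-sL[\tilde u]-\sum_{j\ge0}s^{j+2}\langle T^jb_u,b_u\rangle.\tag{3}$$
Each coefficient of this series has modulus at most $M[\tilde u]$, and similarly for $w$. So $G$ extends holomorphically to the unit disc, and $|G(s)|\le6W$ for complex $|s|\le1/2$.

In the upper half of the disc $|s|<1/2$, the harmonic measure of the semicircle is
$$\frac2\pi\arg\frac{1+2s}{1-2s}=\frac2\pi\arctan\frac{4\operatorname{Im}s}{1-4|s|^2}.$$
For $|s|\le1/5$ this is at most $\frac2\pi\arctan\frac{20}{21}<\frac12$. The lower half is symmetric. The maximum principle for $\log|G|$ and (2) therefore give
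$$|G(s)|\le(2\gamma W)^{1/2}(6W)^{1/2}\le4\sqrt\gamma\,W\qquad(|s|\le1/5).$$
By Cauchy's estimates, the coefficient of $s^j$ in $G$ has modulus at most $4\cdot5^j\sqrt\gamma\,W$. Both claims now follow from (3). ∎

In Sections 3 and 4, $N$ is the largest odd integer with
$$225^N\le\delta^{-1/4}.\tag{4}$$
Thus $N\ge3$ and $N\ge c\Lambda$. Let $S$ be the odd polynomial of degree $N$ with $S(\sin\theta)=\sin N\theta$. Up to sign, it is the Chebyshev polynomial of degree $N$. By the three-term recurrence, the moduli of its coefficients sum to at most $3^N$.

## 3. Proof of Theorem 2(b)

### Step 1: a polynomial

Put $\theta=\pi/(2N)$ and $\eta=\tan^2\theta\le C/\Lambda^2$. Since $S(\sigma)/\sigma$ is a polynomial in $\sigma^2$, the formula
$$R(t)=\sin\theta\,\frac{S(\sigma)}{\sigma},\qquad \sigma^2=\sin^2\theta+t\cos^2\theta,$$
defines a polynomial of degree $(N-1)/2$. It satisfies $R(0)=1$ and $\|R\|_*\le15^N$. Define polynomials
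$$P=\frac{1-R}{t},\qquad q=\frac{1-R^2}{t}=2P-tP^2.$$
By (4), $\|q\|_*\le\delta^{-1/4}$.

For $0\le t\le1$ we have $|S(\sigma)|\le1$, so $R(t)^2\le\eta/(\eta+t)$. Hence $q(t)\ge1/(\eta+t)$ on $[0,1]$.

The roots of $R$ are given by $\sigma^2=\sin^2(j\pi/N)$ for $1\le j\le(N-1)/2$, so they are all positive. Thus $R^2$ has nonnegative coefficients as a polynomial in $-t$. It follows that $q(t)\ge q(0)\ge1/\eta$ for $t\le0$.

Fix a continuous function $\alpha:\mathbb R\to[0,1]$ that equals $1$ for $t\le0$ and $0$ for $t\ge\eta$. The two lower bounds for $q$ give
$$q(t)>0,\qquad \frac1{q(t)}-t\big(1-\alpha(t)^2\big)\le2\eta\qquad(-1\le t\le1).\tag{5}$$

### Step 2: an extension that is good on average

Suppose first that $E\subset V\subset\mathbb R^n$, where $V$ is finite and has $\nu\ge1$ pairs. Let $p:V\to\mathbb R^n$ be the inclusion. Then $f$ is $3\delta$-close to $p|_E$.

Let $B=\{\lambda\in\mathbb R^\nu:\sum_e|\lambda_e|\le1\}$. For $\lambda\in B$, apply Section 2 with
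$$\omega_e=\frac{\lambda_e}{|\Delta_ep|^2},\qquad \mu_e=\frac{|\lambda_e|+1/\nu}{|\Delta_ep|^2}.$$
Write $p=\tilde p+h$ with $h\in H$. Then $M[\tilde p]+\|h\|^2=M[p]\le2$. Define
$$F_\lambda=\big(\tilde f-P(T)b_f,\ \alpha(T)h\big):V\to\mathbb R^m\times\mathbb R^n.$$
This map equals $(f,0)$ on $E$. By (1) and Lemma 4,
$$\begin{aligned}
L[F_\lambda]&=L[\tilde f]-\langle q(T)b_f,b_f\rangle+\langle T\alpha(T)^2h,h\rangle\\
&\le L[\tilde p]-\langle q(T)b_p,b_p\rangle+\langle T\alpha(T)^2h,h\rangle+C\delta^{1/4}.
\end{aligned}$$
Subtract $L[p]=L[\tilde p]+2\langle b_p,h\rangle+\langle Th,h\rangle$. Since $q(T)$ is positive definite,
$$-\langle q(T)b_p,b_p\rangle-2\langle b_p,h\rangle\le\langle q(T)^{-1}h,h\rangle.$$
So (5) yields
$$L[F_\lambda]-L[p]\le2\eta\|h\|^2+C\delta^{1/4}\le C/\Lambda^2.\tag{6}$$

### Step 3: a fixed point

Define $g:B\to\mathbb R^\nu$ by
$$g_e(\lambda)=\frac{|\Delta_eF_\lambda|^2}{|\Delta_ep|^2}-1.$$
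Inequality (6) says that $\lambda\cdot g(\lambda)\le C/\Lambda^2$ for every $\lambda\in B$.

The map $g$ is continuous. Indeed, let $M_0,L_0$ be the matrices of $M,L$ on scalar functions vanishing on $E$. They depend continuously on $\lambda$, and $M_0$ is positive definite. Hence $\tilde f$, $b_f$, $h$ and $T=M_0^{-1}L_0$ are continuous in $\lambda$. So is
$$\alpha(T)=M_0^{-1/2}\,\alpha\big(M_0^{-1/2}L_0M_0^{-1/2}\big)\,M_0^{1/2}.$$

We now use the standard existence argument for variational inequalities. Send $\lambda\in B$ to the point of $B$ nearest to $\lambda+g(\lambda)$ in the Euclidean norm. By Brouwer's theorem this map has a fixed point $\lambda^*$. It satisfies $(\lambda-\lambda^*)\cdot g(\lambda^*)\le0$ for all $\lambda\in B$. Therefore
$$\max_e|g_e(\lambda^*)|=\max_{\lambda\in B}\lambda\cdot g(\lambda^*)=\lambda^*\cdot g(\lambda^*)\le C/\Lambda^2.$$
Thus $F_{\lambda^*}$ is a $(C/\Lambda^2)$-near-isometry on $V$ that extends $(f,0)$.

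### Step 4: passing to the limit

For general $E$, choose increasing finite sets $V_j\subset\mathbb R^n$ that meet $E$, such that $\bigcup V_j$ is dense in $\mathbb R^n$ and $E\cap\bigcup V_j$ is dense in $E$. Apply Step 3 to $E\cap V_j\subset V_j$. The resulting maps are uniformly Lipschitz and agree at one point. A diagonal subsequence converges on $\bigcup V_j$, and the limit extends by continuity to the required map $F$. ∎

## 4. Proof of Theorem 2(a)

A vector field $v$ has *strain at most $\varepsilon$* if
$$|(v(x)-v(y))\cdot(x-y)|\le\varepsilon|x-y|^2$$
for all $x,y$ in its domain.

**Lemma 5.** *Let $E\subset\mathbb R^D$ be finite and nonempty. Suppose that $v:E\to\mathbb R^D$ has strain at most $3\delta$ and is $3\delta$-close to the inclusion of $E$. Then $v$ extends to a continuous vector field on $\mathbb R^D$ with strain at most $C/\Lambda$.*

*Proof.* We use the duality between strains and stresses that is familiar from the theory of trusses. Let $\mathcal L$ be the space of finitely supported maps $\ell:\mathbb R^D\to\mathbb R^D$, and let $\mathcal L_E$ consist of those supported in $E$. For a pair $e=\{x,y\}$, let $\beta_e\in\mathcal L$ equal $x-y$ at $x$, equal $y-x$ at $y$, and vanish elsewhere. Give the span $\mathcal B$ of all the $\beta_e$ the seminorm
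$$\|\ell\|_{\mathcal B}=\inf\Big\{\sum_{e=\{x,y\}}|\omega_e||x-y|^2:\ \ell=\sum_e\omega_e\beta_e\Big\},$$
where the sums are finite. On $\mathcal L_E$ define $\psi(\ell)=\sum_{x\in E}\ell(x)\cdot v(x)$. We claim that, with $\varepsilon=C/\Lambda$,
$$|\psi(\ell)|\le\varepsilon\|\ell\|_{\mathcal B}\qquad(\ell\in\mathcal B\cap\mathcal L_E).\tag{7}$$

To prove this, write $\ell=\sum\omega_e\beta_e$, summed over the pairs of a finite set $V\supset E$. Choose any $\mu_e>|\omega_e|$ and use Section 2. Let $p=\tilde p+h$ be the inclusion of $V$, so that $M[\tilde p]+\|h\|^2=M[p]$. For every $w:V\to\mathbb R^D$,
$$\sum_x\ell(x)\cdot w(x)=L(p,w).$$
Since $\ell$ is supported in $E$, this vanishes for $w\in H$. Hence
$$b_p=-Th.$$
Taking $w=\tilde v$ gives $\psi(\ell)=L(\tilde p,\tilde v)+\langle h,b_v\rangle$.

This time let $R(t)=S(t)/(Nt)$. Then $R(0)=1$, so $P=(1-R)/t$ is a polynomial. Also $\|R\|_*,\|P\|_*\le15^N$, and $|tR(t)|\le1/N$ on $[-1,1]$. Since
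$$h=R(T)h+P(T)Th=R(T)h-P(T)b_p,$$
we obtain
$$\psi(\ell)=L(\tilde p,\tilde v)-\langle P(T)b_p,b_v\rangle+\langle h,R(T)b_v\rangle.\tag{8}$$

On $E$, both maps $u_\pm=(p\pm v)/\sqrt2$ are $5\delta$-close to $p$. Every symmetric bilinear form $A$ satisfies $2A(p,v)=A(u_+,u_+)-A(u_-,u_-)$. So by Lemma 4 and (4), the first two terms in (8) have modulus at most $C\delta^{1/4}M[p]$.

For the third term, apply Lemma 4 to $R^2$:
$$\|R(T)b_v\|^2\le\|R(T)b_p\|^2+C\delta^{1/4}M[p]
=\|TR(T)h\|^2+C\delta^{1/4}M[p]\le\big(N^{-2}+C\delta^{1/4}\big)M[p].$$
Thus
$$|\psi(\ell)|\le(N^{-1}+C\delta^{1/8})M[p]\le(C/\Lambda)M[p].$$
Let $\mu_e\downarrow|\omega_e|$ and take the infimum over representations of $\ell$. This proves (7).

By Hahn–Banach, $\psi|_{\mathcal B\cap\mathcal L_E}$ extends to $\mathcal B$ with the same bound. This extension and $\psi$ agree on $\mathcal B\cap\mathcal L_E$, so together they define a linear functional on $\mathcal B+\mathcal L_E$. Extend it linearly to $\mathcal L$. It has the form $\ell\mapsto\sum_x\ell(x)\cdot v(x)$ for a field on $\mathbb R^D$, again called $v$, that extends the given one. Testing on $\beta_e$ shows that $v$ has strain at most $\varepsilon$.

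It remains to prove continuity at a point $x_0$. For all $x$ and $a$,
$$|v(x)\cdot(x-a)-v(a)\cdot(x-a)|\le\varepsilon|x-a|^2.$$
Letting $a-x_0$ run through an orthonormal basis shows that $v$ is bounded near $x_0$. If $x_j\to x_0$ and $v(x_j)\to z$, the same inequality gives
$$|(z-v(x_0))\cdot(x_0-a)|\le2\varepsilon|x_0-a|^2\quad\text{for all }a.$$
Letting $a\to x_0$ along each line through $x_0$ shows that $z=v(x_0)$. ∎

We apply this along a rotation from one configuration to another. Paths of this kind are familiar from work on the Kneser–Poulsen problem [10].

**Lemma 6.** *Let $a_1,\dots,a_k\in\mathbb R^n$ be distinct, and let $a_i\mapsto b_i\in\mathbb R^m$ be a $\delta$-near-isometry. Put*
$$p_i(t)=(a_i\cos t,\ b_i\sin t).$$
*For any $t_0,t_1\in[0,\pi/2]$, there is a $C^\infty$ diffeomorphism of $\mathbb R^{n+m}$ that is a $(C/\Lambda)$-near-isometry and sends each $p_i(t_0)$ to $p_i(t_1)$.*

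*Proof.* Let $\Delta$ denote the difference between two indices. We have
$$|\Delta p'|^2-|\Delta p|^2=(|\Delta b|^2-|\Delta a|^2)\cos2t,\qquad
\Delta p'\cdot\Delta p=(|\Delta b|^2-|\Delta a|^2)\sin t\cos t.$$
Also
$$\big||\Delta b|^2-|\Delta a|^2\big|\le3\delta\min\{|\Delta a|^2,|\Delta b|^2\}\le3\delta|\Delta p|^2.$$
The points $p_i(t)$ are separated uniformly in $t$. For each $t$, Lemma 5 extends $p_i(t)\mapsto p_i'(t)$ to a continuous field of strain at most $\varepsilon=C/\Lambda$.

Convolution with a smooth compactly supported probability density preserves the strain bound, and so do convex combinations. Fix $\kappa>0$. For each $t$, mollification gives a smooth field $v_t$ of strain at most $\varepsilon$ such that
$$|v_t(p_i(s))-p_i'(s)|<\kappa$$
for all $i$ and all $s$ near $t$. A finite smooth partition of unity on $[0,\pi/2]$ then gives a jointly smooth field $w(t,x)$, of strain at most $\varepsilon$ for each $t$, with $|w(t,p_i(t))-p_i'(t)|<\kappa$.

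Fix a smooth bump function $\zeta$, independent of $\kappa$, with $\zeta(0)=1$ and with support so small that $\zeta(p_i(t)-p_j(t))=0$ for all $t$ and $i\ne j$. Set
$$v(t,x)=w(t,x)+\sum_i\zeta(x-p_i(t))\,\big(p_i'(t)-w(t,p_i(t))\big).$$
Then $v(t,p_i(t))=p_i'(t)$. For small enough $\kappa$, the strain of $v(t,\cdot)$ is at most $2\varepsilon$.

Any two solutions of $\dot x=v(t,x)$ satisfy
$$\Big|\frac{d}{dt}|x-y|^2\Big|\le4\varepsilon|x-y|^2.$$
Comparison with the solution $p_1(t)$ shows that no solution blows up in either time direction. The flow from $t_0$ to $t_1$ is therefore a smooth diffeomorphism. It changes distances by a factor between $\exp(-\pi\varepsilon)$ and $\exp(\pi\varepsilon)$, and it sends $p_i(t_0)$ to $p_i(t_1)$. ∎

Taking $t_0=0$ and $t_1=\pi/2$ proves Theorem 2(a) for finite $E$. In general, take increasing finite subsets whose union is dense in $E$. Apply Arzelà–Ascoli to the resulting diffeomorphisms and their inverses. The limit is the required bijection. ∎

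## 5. Proof of Theorem 1

Let $k=\#E$. We may assume $k\ge2$. Put $K=\delta^{-1/12}$. There are three cases.

### Case 1: $k\le\exp(\delta D)$

Here $1/D\le2\delta$. Let $d=\lfloor D/2\rfloor\ge D/3$, and let $\Pi$ be the orthogonal projection onto a uniformly random $d$-dimensional subspace. We use the Johnson–Lindenstrauss concentration estimate, in a form that follows from [11, Lemma 2.2]: for a unit vector $w$ and $0<\tau<1$,
$$\Pr\Big(\Big|\frac Dd|\Pi w|^2-1\Big|>\tau\Big)\le2\exp(-d\tau^2/12).$$
For $\tau=12\sqrt\delta$, the right side is at most $2k^{-4}$. There are fewer than $k^2$ pairs in $E$ and $f(E)$ together. So some $\Pi$ satisfies
$$\big|2|\Pi w|^2-|w|^2\big|\le C\sqrt\delta\,|w|^2$$
whenever $w$ is a difference of two points of $E$ or of two points of $f(E)$. By Pythagoras, $I-\Pi$ satisfies the same estimate.

Identify the range and kernel of $\Pi$ with $\mathbb R^d$ and $\mathbb R^{D-d}$. For $x\in E$ write
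$$x=\tfrac1{\sqrt2}\big(a(x),b(x)\big),\qquad f(x)=\tfrac1{\sqrt2}\big(a'(x),b'(x)\big).$$
All four maps $a,b,a',b'$ are $C\sqrt\delta$-near-isometries on $E$. Apply Lemma 6, with $C\sqrt\delta$ in place of $\delta$, to the three pairs $(a,b)$, $(a,b')$ and $(a',b')$. It gives diffeomorphisms of $\mathbb R^D$ that perform the moves
$$\tfrac1{\sqrt2}(a,b)\ \longmapsto\ (a,0)\ \longmapsto\ (0,b')\ \longmapsto\ \tfrac1{\sqrt2}(a',b').$$
Their composition extends $f$ and is a $(C/\Lambda)$-near-isometry.

### Case 2: $k\le2D$ and $K<200D$

Now
$$\frac{\log k}{D}\le\frac2{\sqrt D}\le30\,\delta^{1/24}=:\gamma.$$
The map $f$ is a $\gamma$-near-isometry, and $\log(1/\gamma)\ge c\Lambda$. Apply Case 1 with $\gamma$ in place of $\delta$.

### Case 3: $k\le2D$ and $K\ge200D$

We use clusters and slow twists, as in [1, 2]. We treat all scales at once, so that distortion does not accumulate. Note that $K\ge100k$.

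For $j\in\mathbb Z$ put $r_j=K^j$. A *$j$-cluster* is a connected component of the graph on $E$ that joins points at distance at most $4r_j$. The level $j$ is regarded as part of the data of a cluster. Distinct $j$-clusters are more than $4r_j$ apart. Each $j$-cluster $Q$ lies in a unique $(j+1)$-cluster $Q^+$, and
$$\operatorname{diam}Q\le4kr_j\le r_{j+1}/25.\tag{9}$$

**Step 1.** *For each $j$-cluster $Q$, there is a Euclidean motion $B_Q$ with $|B_Q-f|\le r_{j-4}$ on $Q$.*

Fix $x_0\in Q$. Let $Y$ and $Z$ be the matrices with columns $x-x_0$ and $f(x)-f(x_0)$, for $x\in Q$. By polarization, the entries of $Y^{\mathsf T}Y-Z^{\mathsf T}Z$ have modulus at most $5\delta(\operatorname{diam}Q)^2$.

Write $|Y|=(Y^{\mathsf T}Y)^{1/2}$, and let $\|\cdot\|_1$ and $\|\cdot\|_2$ be the trace and Hilbert–Schmidt norms. Polar decomposition gives $\operatorname{tr}(|Y||Z|)\le\|YZ^{\mathsf T}\|_1$. The Powers–Størmer inequality [12] states that $\|A-B\|_2^2\le\|A^2-B^2\|_1$ for positive semidefinite matrices $A,B$. Hence
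$$\begin{aligned}
\min_{U\in O(D)}\|UY-Z\|_2^2&=\|Y\|_2^2+\|Z\|_2^2-2\|YZ^{\mathsf T}\|_1\\
&\le\big\||Y|-|Z|\big\|_2^2\le\|Y^{\mathsf T}Y-Z^{\mathsf T}Z\|_1\le5k^2\delta(\operatorname{diam}Q)^2.
\end{aligned}$$
Take $B_Q(x)=f(x_0)+U(x-x_0)$ with a minimizing $U$. By (9), its error is at most $9k^2K^{-6}r_j\le r_{j-4}$.

**Step 2.** *After composing $f$ with a reflection if necessary, each $j$-cluster $Q$ has an orientation-preserving motion $A_Q$ with $|A_Q-f|\le r_{j-2}$ on $Q$.*

Call $Q$ *thick* if it contains at least $D+1$ clusters of level $j-3$. If thick clusters exist, their levels are bounded above. Choose one, $Q_0$, of maximal level $j_0$. Composing $f$ and all the $B_Q$ with a reflection, we may assume that $B_{Q_0}$ preserves orientation.

Let $Q$ be any thick cluster, of level $j\le j_0$. If it were disjoint from $Q_0$, we would have $k\ge2D+2$. So $Q\subset Q_0$. If $j\le j_0-3$, then $Q$ lies in a single $(j_0-3)$-cluster. Since $Q_0$ contains at least $D$ other clusters of that level, this would give $k\ge2D+1$. Hence $j\ge j_0-2$, and we can take $A_Q=B_{Q_0}$.

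Now suppose that $Q$ is not thick. Choose one point from each of its $(j-3)$-clusters. These at most $D$ points lie in a hyperplane. By (9), the reflection $J$ in that hyperplane moves points of $Q$ by at most $2r_{j-2}/25$. Take for $A_Q$ whichever of $B_Q$ and $B_Q\circ J$ preserves orientation. If $Q$ is a single point, take instead the translation that agrees with $f$ there.

**Step 3.** *For each $j$-cluster $Q$, there is a smooth map $\Psi_Q:\mathbb R^D\to\mathbb R^D$ whose derivative is everywhere within $C/\Lambda$ of $SO(D)$ in operator norm, and such that, with $\rho(x)=\operatorname{dist}(x,Q)$,*
$$\Psi_Q=A_Q\ \text{ where }\rho\le3r_{j-1},\qquad \Psi_Q=A_{Q^+}\ \text{ where }\rho\ge r_j.$$

Let $U$ be the linear part of $A_{Q^+}$. Write the linear part of $A_Q$ as $U\exp X$, with $X$ skew-symmetric and $\|X\|\le\pi$. Decomposing into planar rotations shows that
$$|Xw|\le\tfrac\pi2\,|(\exp X-I)w|\qquad(w\in\mathbb R^D).$$
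On $Q$ we have $|A_Q-A_{Q^+}|\le2r_{j-1}$. Fix $x_0\in Q$ and put $z=A_Q(x_0)-A_{Q^+}(x_0)$. Then $|z|\le2r_{j-1}$, and $|X(y-x_0)|\le2\pi r_{j-1}$ for $y\in Q$. Consequently
$$|X(x-x_0)|\le\pi\rho(x)+2\pi r_{j-1}\qquad(x\in\mathbb R^D).\tag{10}$$

Take the continuous function of $x$ that is $1$ for $\rho\le4r_{j-1}$, is $0$ for $\rho\ge r_j/2$, and is affine in $\log\rho$ in between. Mollify it at radius $r_{j-1}$. The result $\chi$ is smooth, equals $1$ for $\rho\le3r_{j-1}$, vanishes for $\rho\ge r_j$, and satisfies $|\nabla\chi|\le C/(\rho\log K)$. Put
$$\Psi_Q(x)=A_{Q^+}(x_0)+U\exp(\chi(x)X)(x-x_0)+\chi(x)z.$$
This map has the required values. Its derivative is
$$U\exp(\chi X)+\big(U\exp(\chi X)X(x-x_0)+z\big)\otimes\nabla\chi.$$
Where $\nabla\chi\ne0$ we have $\rho\ge3r_{j-1}$. So by (10), the second term has norm at most $C/\log K=12C/\Lambda$.

**Step 4: assembling the map.** Choose levels $j_-<j_+$ such that all $j_-$-clusters are single points and $E$ is a single $j_+$-cluster. Let $A$ be the motion assigned to this top cluster. Define
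$$\Phi=A+\sum_{j_-\le j<j_+}\ \sum_{Q\text{ a }j\text{-cluster}}\big(\Psi_Q-A_{Q^+}\big).$$

Fix $x$. Call a $j$-cluster $Q$ in this sum *active* if $\operatorname{dist}(x,Q)<2r_j$. The terms of inactive clusters vanish near $x$, and there is at most one active cluster at each level.

Suppose that $Q$ is active and that $Q'\supset Q$ has a higher level $i<j_+$. Then $\operatorname{dist}(x,Q')<2r_{i-1}$. So $Q'$ is active and $\Psi_{Q'}=A_{Q'}$ near $x$. The sum therefore telescopes. Near $x$ we have $\Phi=\Psi_Q$ for the lowest active cluster $Q$, or $\Phi=A$ if no cluster is active.

For $x\in E$ the lowest active cluster is $\{x\}$, so $\Phi(x)=f(x)$. The derivative of $\Phi$ is everywhere within $C/\Lambda$ of $SO(D)$, and $\Phi=A$ outside a compact set. Thus $\Phi$ is a local diffeomorphism of $\mathbb R^D$ under which compact sets have compact preimages. It is therefore a covering map, and hence a diffeomorphism. Integrating the derivatives of $\Phi$ and $\Phi^{-1}$ along segments shows that $\Phi$ is a $(C/\Lambda)$-near-isometry. Undoing the reflection of Step 2, if one was used, completes the proof. ∎

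## 6. Proof of Proposition 3

We may assume $\varepsilon\le1$. If $\Phi$ is an $\varepsilon$-near-isometry with $\Phi(0)=0$, then polarization gives
$$|\Phi(x)\cdot\Phi(y)-x\cdot y|\le9\varepsilon r^2\qquad(|x|,|y|\le r).\tag{11}$$

**(a)** Fix a unit vector $\xi$. Choose $j\le C\Lambda$ so that $\rho=2^{-j}\le\delta/3$. The map that fixes $0$ and $\xi$ and sends $\rho\xi$ to $-\rho\xi$ is a $\delta$-near-isometry.

Let $\Phi$ be an $\varepsilon$-near-isometric extension. Its image is closed, and it is open by invariance of domain. So $\Phi$ is onto.

For $t>0$ put $w=\Phi(2t\xi)-2\Phi(t\xi)$. If $w\neq0$, choose $y$ with $\Phi(y)=tw/|w|$. Then $|y|\le2t$, and (11) gives
$$t|w|=\Phi(2t\xi)\cdot\Phi(y)-2\,\Phi(t\xi)\cdot\Phi(y)\le C\varepsilon t^2.$$
So $\Phi(t\xi)/t$ changes by at most $C\varepsilon$ when $t$ is doubled. It equals $-\xi$ at $t=2^{-j}$ and $\xi$ at $t=1$. Hence $2\le C\varepsilon j$, and $\varepsilon\ge c/\Lambda$.

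**(b), (c)** We use the degree argument of [1]. Let $\Sigma$ be a finite set of unit vectors such that
$$\max_{s\in\Sigma}|w\cdot s|\ge\tau|w|\quad\text{for all }w\in\mathbb R^D.$$
Let $J$ be a linear reflection. On $E=\{0\}\cup\Sigma\cup\rho\Sigma$, define $f$ to be the identity on $\{0\}\cup\Sigma$ and $J$ on $\rho\Sigma$. For small $\rho>0$ this is a $\delta$-near-isometry.

Let $\Phi$ be an $\varepsilon$-near-isometric extension. Both $\Phi$ and $x\mapsto J\Phi(\rho x)/\rho$ fix $\{0\}\cup\Sigma$. By (11), both move each unit vector by at most $9\varepsilon/\tau$.

If $9\varepsilon<\tau$, it follows that $\Phi/|\Phi|$ has degree $1$ on the unit sphere and degree $-1$ on the sphere of radius $\rho$. This is impossible, since $\Phi$ vanishes only at $0$. Thus $\varepsilon\ge\tau/9$.

For (b), let $\Sigma$ be an orthonormal basis, with $\tau=D^{-1/2}$. For (c), let $\Sigma$ be a maximal $1$-separated subset of the unit sphere. Then $\#\Sigma\le3^D$ by comparison of volumes, and maximality allows $\tau=1/2$. ∎
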